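\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\title{Sharp uniform far-field asymptotics of the Green function of a stratified medium in any dimension and application to wave scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the far-field behavior, uniformly in all directions, of the outgoing Green function of a medium in $\R^d$, $d\ge2$, which is stratified arbitrarily inside a slab and homogeneous above and below it. Guided modes and threshold resonances are allowed. This settles the multi-layer problem left open by Li, Yang, Zhang and Zhang. Already for two layers in the plane, the results go beyond theirs. We obtain a uniform expansion to every order, the exact leading term of the remainder, and its sharp dependence on the source. In particular, when there is a critical angle, the far-field approximation at distance $r$ is valid for all sources in a ball of radius $R_0$ only if $R_0=o(r^{1/4})$, whereas $R_0=o(r^{1/2})$ suffices in free space. A correction of Pearcey type restores the free-space error bound. The expansions carry over to fields scattered by bounded perturbations of the medium.
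\end{abstract}

\section{Introduction}\label{s1}

The subject of this paper is the field of a time-harmonic point source in a plane stratified medium, observed at a large distance in an arbitrary direction. Such fields are the kernels of the integral equations of scattering theory in layered media, and their far-field patterns underlie imaging methods for buried objects (see, e.g., \cite{AIL,BP,LYZZ}).

Let $d\ge2$ and $\nu:=(d-1)/2$, and write points of $\R^{d-1}\times\R$ as $x=(x',t)$ and $y=(y',s)$. Let $a(t)>0$ and $k(t)\ge0$ be measurable functions such that $a$, $1/a$ and $k$ are bounded. We assume that they equal positive constants $a_\pm$ and $k_\pm$ for $\pm t>h$, where $h\ge0$. The Green function is the outgoing solution of
\begin{equation}\label{pde}
\nabla_x\cdot(a\nabla_xG(x,y))+ak^2G(x,y)=-\delta(x-y),
\end{equation}
that is, the limit as $\varepsilon\downarrow0$ of the decaying solution with $k^2$ replaced by $k^2+i\varepsilon$. Any finite stack of homogeneous layers, with different wave numbers and densities, is a special case.

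Put $r:=|x|$, $\hat x:=x/r=(\omega\cos\theta,\sin\theta)$ with $|\omega|=1$ and $|\theta|\le\pi/2$, and $\la y\ra:=1+|y|$. For constant $k$, the outgoing fundamental solution of $-\Delta-k^2$ in $\R^d$ satisfies
\begin{equation}\label{free}
\Phi_{d,k}(x-y)=\frac{i\gamma_k}{2}\frac{e^{ikr}}{r^\nu}\Big(e^{-ik\hat x\cdot y}+O\Big(\frac{\la y\ra^2}{r}\Big)\Big),\qquad
\gamma_k:=\frac{e^{-i\pi\nu/2}}{k}\Big(\frac k{2\pi}\Big)^{\nu},
\end{equation}
for $|y|=O(r^{1/2})$. This is the natural range of source points for a far-field formula.

For $d=2$, $h=0$ and $a=1$, asymptotics of $G$ in fixed directions were found in \cite{AIL,PA}. The uniform theory is due to Li, Yang, Zhang and Zhang \cite{LYZZ}. For $|y|<R_0$ and $t>0$, they proved that the remainder after the far-field term is at most $C_{R_0}r^{-3/2}$ if $k_+<k_-$. If $k_+>k_-$, they bounded it by
\begin{equation}\label{old}
C_{R_0}\min\{r^{-3/4},\,|\theta-\theta_c|^{-3/2}r^{-3/2}\},\qquad \theta_c:=\arccos(k_-/k_+),
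\end{equation}
and showed that the power $r^{-3/4}$ is attained at the critical angle $\theta_c$. They left open the case of more than two layers \cite[Section 5]{LYZZ}. There the spectral Green function may have real poles, a singularity at a threshold, and infinitely many complex poles, all of which interfere with a global steepest descent path.

We solve this problem in every dimension, with no further condition on $a$ and $k$. For $t\ge0$ we write
\begin{equation}\label{res}
G(x,y)=G_{gui}(x,y)+G_{thr}(x,y)+\frac{e^{ik_+r}}{r^\nu}G^\infty(\hat x,y)+G_{Res}(x,y).
\end{equation}
The guided part $G_{gui}$, the threshold wave $G_{thr}$ and the far-field pattern $G^\infty$ are given explicitly in \eqref{Ginf}--\eqref{Gthr}. The first two vanish in the setting of \cite{LYZZ}. Let
\[
\sigma:=1+\max\{0,-s\},\qquad \delta_r:=|\theta-\theta_c|+r^{-1/2}.
\]
Our results are of four kinds.
\begin{enumerate}
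\item For all directions and all $|y|\le r^{1/2}$, with $C$ independent of $x$ and $y$,
\begin{equation}\label{main}
|G_{Res}|+|\nabla_yG_{Res}|\le \frac{C}{r^{\nu+1}}
\begin{cases}\la y\ra^2,&k_+\le k_-,\\ \la y\ra^2+\sigma\delta_r^{-3/2}+\sigma^2\delta_r^{-1},&k_+>k_-\end{cases}
\end{equation}
(Theorems \ref{T1} and \ref{T2}). This contains \eqref{old}.
\item For $k_+>k_-$ we find the leading term of $G_{Res}$. It never vanishes, whatever the layers and the source. The best constant $C_{R_0}$ in front of $r^{-\nu-1/4}$, for $r\gg R_0^4$, is of exact order $R_0$ (Corollary \ref{C1}).
\item For bounded $y$, $G$ has an expansion to every order which is uniform in all directions, including critical and grazing ones (Theorem \ref{T3}).
\item Near $\theta_c$, an approximation by Pearcey-type integrals has the free-space error $O(r^{-\nu-1}\la y\ra^2)$ in the whole range $|y|\le r^{1/2}$ (Theorem \ref{T4}).
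\end{enumerate}
The proofs localize the Fourier integral for $G$ near its finitely many real singularities, so complex poles play no role.

Several other works are closely related. Expansions for stratified media in any dimension, away from exceptional directions, were studied by Christiansen and Joshi \cite{Ch,CJ}, and uniform asymptotic profiles for perturbed two-layered media in \cite{IKW}. For planar waveguides, there are uniform estimates when $k_+=k_-$ \cite{CM} and mean-square bounds when $k_+\ne k_-$ \cite{Ci}. Epstein \cite{Ep} proved complete uniform expansions for $d=2$ and $k_+=k_-$ in the absence of a threshold resonance; see also \cite{QE} for waveguide networks. The transition functions that we use are not new. Parabolic cylinder functions at the critical angle go back to \cite{Bl,BG}, and we use Bleistein's integration by parts scheme \cite{Bl}. A Pearcey-type integral for the field transmitted by a single interface was obtained in \cite{KS} by the parabolic equation method. Our contribution is the uniform error analysis for general media and source points.

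Sections \ref{s2} and \ref{s3} treat $t\ge0$ and $t\le0$, respectively. Section \ref{s4} gives the application to scattering, and Section \ref{s5} contains closing remarks. Two lemmas on oscillatory integrals are proved in the appendices.

\section{Uniform far-field asymptotic analysis of $G(x,y)$ with $t\ge0$}\label{s2}

Throughout this section $r$ is large, $t\ge0$ and $|y|\le2r^{1/2}$. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $d$ and the medium, and on $N$ and $R_0$ where these occur. We write $O(r^{-\infty})$ for a quantity that is $O(r^{-N})$ for every $N$. If $x'=0$, then $\omega$ is any unit vector.

For $\Ima\lambda\le0$, let $\beta_\pm:=(k_\pm^2-\lambda)^{1/2}$ be the roots in the closed first quadrant. Let $k_*:=\max\{k_+,k_-\}$, and let $\beta_*$ be the corresponding root. Denote by $\phi_\pm$ the solutions of
\begin{equation}\label{ode}
(a\phi')'+a(k^2-\lambda)\phi=0
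\end{equation}
that equal $e^{i\beta_\pm(\pm t-h)}$ for $\pm t\ge h$. Set
\[
W:=a(\phi_+\phi_-'-\phi_+'\phi_-),\qquad g(\lambda;t,s):=\phi_+(\max\{t,s\})\,\phi_-(\min\{t,s\})/W .
\]
The Fourier transform in $x'$ gives
\begin{equation}\label{FT}
G(x,y)=(2\pi)^{1-d}\int_{\R^{d-1}}e^{i\xi\cdot(x'-y')}g(|\xi|^2-i0;t,s)\,d\xi .
\end{equation}
Lemma \ref{L1} shows that the limit exists as an oscillatory integral.

If \eqref{ode} has a nonzero bounded solution at $\lambda=k_*^2$ (a threshold resonance), let $\psi_0$ be a real one with $a_+\psi_0(+\infty)^2+a_-\psi_0(-\infty)^2=1$. Otherwise let $\psi_0:=0$.

\begin{lemma}\label{L1}
\begin{enumerate}
\item[(i)] $W\ne0$ for real $\lambda<k_*^2$. In $(k_*^2,\infty)$, $W$ has finitely many zeros $\mu_j^2$, $j\ge1$, possibly none. They are simple poles of $g$ with residues $\psi_j(t)\psi_j(s)$, where $\psi_j$ is a real solution of \eqref{ode} at $\lambda=\mu_j^2$ with $\int a\psi_j^2=1$.
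\item[(ii)] Near $\lambda=k_*^2$, $\beta_*g$ is a holomorphic function of $\beta_*$, equal to $i\psi_0(t)\psi_0(s)$ at $\beta_*=0$. If $k_+\neq k_-$, then near the smaller of $k_\pm^2$, $g$ is a holomorphic function of the root that vanishes there.
\item[(iii)] Let $k_+>k_-$, and let $\psi_c:=\phi_+/W$ at $\lambda=k_-^2$. Then $dg/d\beta_-=ia_-\psi_c(t)\psi_c(s)$ at $\beta_-=0$, and $|\psi_c(s)|\asymp\sigma$ for all $s\in\R$.
\item[(iv)] For $\Rea\lambda\ge\Lambda:=1+\sup k^2$, $g$ is holomorphic in $\lambda$ and bounded uniformly in $\lambda,t,s$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[-h,h]$, $\phi_\pm$ is affine in $\beta_\pm$ with coefficients entire in $\lambda$. Evaluating $W$ at $\pm h$ and treating $\lambda,\beta_+,\beta_-$ as independent variables, we find
\begin{equation}\label{dW}
\partial W/\partial\beta_+=-ia_+\phi_-(h),\qquad \partial W/\partial\beta_-=-ia_-\phi_+(-h).
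\end{equation}
For real $\lambda$, the flux $\Ima(a\bar\phi_\pm\phi_\pm')$ is constant and equals $\pm a_\pm\Rea\beta_\pm$. So $\phi_+$ and $\phi_-$ can be proportional only if $\Rea\beta_\pm=0$, that is, $\lambda\ge k_*^2$. A zero $\lambda>k_*^2$ of $W$ corresponds to a simple eigenvalue $-\lambda$ of the self-adjoint operator $H=-a^{-1}\partial_ta\partial_t-k^2$ in $L^2(a\,dt)$, and $g$ is the kernel of $(H+\lambda)^{-1}$. These zeros are bounded above. They cannot accumulate at $k_*^2$, since $W$ is holomorphic in $\beta_*$ there and not identically zero. This proves (i).

Statement (ii) is now clear unless $W(k_*^2)=0$, which is equivalent to $\psi_0\ne0$. In that case $\phi_\pm=\psi_0/\psi_0(\pm h)$. The variable $\lambda$ is even in $\beta_*$, and so is the other root if $k_+\ne k_-$. Hence \eqref{dW} and the normalization of $\psi_0$ give $dW/d\beta_*=-i/(\psi_0(h)\psi_0(-h))$, and (ii) follows.

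For (iii), $\phi_+$ has no zeros at $\lambda=k_-^2$ because its flux is positive. Since $\lambda$ and $\phi_+$ are even in $\beta_-$, the derivative of $\phi_-/W$ at $\beta_-=0$ solves \eqref{ode} and has zero Wronskian with $\phi_+$. By \eqref{dW} its value at $-h$ is $ia_-\phi_+(-h)/W^2$, so it equals $ia_-\phi_+/W^2$. Moreover, $|\psi_c|$ is constant on $[h,\infty)$, and $\psi_c$ is affine with slope $-1/a_-$ on $(-\infty,-h]$. This proves (iii).

For $\Rea\lambda\ge\Lambda$, the form $\int a(|v'|^2+(\lambda-k^2)|v|^2)$ is uniformly coercive on $H^1(\R)$. Thus $\|g(\lambda;\cdot,s)\|_{H^1}^2\lesssim|g(\lambda;s,s)|\lesssim\|g(\lambda;\cdot,s)\|_{H^1}$, which gives (iv).
\end{proof}

The terms in \eqref{res} are defined by
\begin{align}
G^\infty(\hat x,y)&:=\gamma_{k_+}e^{-ik_+\cos\theta\,\omega\cdot y'}\,e^{-i\beta_+h}\,\frac{\beta_+\phi_-(s)}{W}\bigg|_{\lambda=k_+^2\cos^2\theta},\label{Ginf}\\
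G_{gui}(x,y)&:=\one_{|x'|\ge|t|}\sum_{j\ge1}\Phi_{d-1,\mu_j}(x'-y')\,\psi_j(t)\psi_j(s),\label{Ggui}\\
G_{thr}(x,y)&:=\one_{|x'|\ge|t|}\;i\gamma_{k_*}\frac{e^{ik_*(|x'|-\omega\cdot y')}}{|x'|^\nu}\big(\psi_0(t)-\psi_0(+\infty)\big)\psi_0(s).\label{Gthr}
\end{align}
At $\theta=0$, \eqref{Ginf} is defined by continuity. As functions of $y$, all three solve the homogeneous form of \eqref{pde} in $|y|<2r^{1/2}$.

Next we separate the dependence on $t$ and $s$ outside the slab. Let $t_0,s_0$ be the points of $[-h,h]$ nearest to $t,s$, and put
\[
X:=x'-y',\qquad T:=(t-h)_++(s-h)_+,\qquad S:=(-s-h)_+ .
\]
If $k_+=k_-$, we replace $T$ by $T+S$ and $S$ by $0$. With $A(\lambda):=e^{i\beta_-S}g(\lambda;t_0,s_0)$ we have
\begin{equation}\label{split}
g(\lambda;t,s)=e^{i\beta_+T}A(\lambda)+\one_{t,s\ge h}\,\frac{i}{2a_+\beta_+}\big(e^{i\beta_+|t-s|}-e^{i\beta_+(t+s-2h)}\big).
\end{equation}
Indeed, the last term is the Dirichlet Green function of $(h,\infty)$, and outside the slab the rest is outgoing in each variable. Hence $G=G_D+K$, where
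\[
G_D:=\one_{t,s\ge h}\,\frac{\Phi_{d,k_+}(x-y)-\Phi_{d,k_+}(x-(y',2h-s))}{a_+},\qquad
K:=(2\pi)^{1-d}\!\int e^{i(\xi\cdot X+\beta_+T)}A\,d\xi .
\]
Write $(X,T)=x+\ell$, so that $|\ell|\lesssim\la y\ra$. Note that $\ell$ does not depend on $x$ when $t\ge h$. Let $R$ and $\Theta$ be the length and the elevation angle of $(X,T)$. Then
\begin{equation}\label{shift}
|\Theta-\theta|\lesssim\frac{\la y\ra}r,\qquad \frac{e^{ik_+R}}{R^\nu}=\frac{e^{ik_+r}}{r^\nu}e^{ik_+\hat x\cdot\ell}\Big(1+O\Big(\frac{\la y\ra^2}r\Big)\Big).
\end{equation}
Let $\Pi(\theta)$ denote the value of $\beta_+A$ at $\lambda=k_+^2\cos^2\theta$. By Lemma \ref{L1}, $\Pi$ is bounded, and $|\Pi'|\lesssim\sigma$ outside any fixed neighborhood of $\theta_c$. If $k_+\le k_-$, this bound holds on all of $[0,\pi/2]$.

The following lemma, proved in Appendix \ref{aA}, covers grazing and non-grazing directions at once.

\begin{lemma}\label{L2}
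Let $\kappa>0$ and $\beta:=(\kappa^2-|\xi|^2)^{1/2}$, with $\beta\ge0$ or $\beta\in i\R_+$. Let $F_0,F_1$ be smooth, supported in a fixed ball, and such that $|\partial^\alpha F_l|\le C_\alpha M^{|\alpha|}$ for all $\alpha$. Let $x=(x',t)$ with $t\ge0$ and $1\le M\lesssim r^{1/2}$. Then for every $N$,
\[
(2\pi)^{1-d}\int e^{i(\xi\cdot x'+\beta t)}(F_0+\beta F_1)\frac{d\xi}{\beta}
=\gamma_\kappa\frac{e^{i\kappa r}}{r^\nu}\Big(\sum_{j<N}\frac{f_j(\hat x)}{r^j}+O\Big(\frac{M^{2N}}{r^N}\Big)\Big).
\]
Here $f_0$ is the value of $F_0+\beta F_1$ at $\xi=\kappa x'/r$. Each $f_j$ is a linear combination of derivatives of $F_0,F_1$ of order at most $2j$ at that point, with coefficients smooth on the closed hemisphere.
\end{lemma}

Fix a smooth partition of unity $1=\chi_0+\chi_-+\chi_\infty+\sum_{j\ge1}\chi_j$ in the variable $|\xi|$, as follows.
\begin{itemize}
\item $\chi_j$ equals $1$ near $\mu_j$ and has small support.
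\item $\chi_-$ equals $1$ near $k_-$ and has small support, except that $\chi_-=0$ if $k_+=k_-$.
\item $\chi_\infty$ is supported in $|\xi|^2\ge2\Lambda$ and equals $1$ for large $|\xi|$.
\end{itemize}
Then $\chi_0$ has compact support and equals $1$ near $0$ and near $k_+$. Denote the corresponding parts of $K$ by $K_0$, $K_-$, $K_\infty$ and $K_j$.

\begin{lemma}\label{L3}
We have $G=G_D+G_{gui}+K_0+K_-+O(r^{-\infty})$, and
\[
K_0=\gamma_{k_+}e^{ik_+R}R^{-\nu}\big(\chi_0(k_+\cos\Theta)\Pi(\Theta)+O(\sigma^2/r)\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L1}(iv) and Cauchy's inequalities on discs of radius $\lambda/2$,
\[
|\partial_\xi^\alpha(\chi_\infty e^{i\beta_+T}A)|\lesssim|\xi|^{-|\alpha|}e^{-cT|\xi|}
\]
for some $c>0$. Either $T\gtrsim r$, or $|X|\gtrsim r$ and we can integrate by parts. In both cases $K_\infty=O(r^{-\infty})$.

In a fixed disc about $\mu_j^2$, the function $e^{i\beta_+T}A-\psi_j(t)\psi_j(s)/(\lambda-\mu_j^2)$ is holomorphic. It is $O(e^{-cT})$ by the maximum principle, so its contribution is $O(r^{-\infty})$. The inverse Fourier transform of $\chi_j/(|\xi|^2-\mu_j^2-i0)$ is bounded and differs from $\Phi_{d-1,\mu_j}(X)$ by $O(|X|^{-\infty})$. If $|x'|\ge t$, then $|X|\asymp r$. Otherwise $T\gtrsim r$ and $\psi_j(t)\psi_j(s)$ is exponentially small. Thus $\sum_{j\ge1}K_j=G_{gui}+O(r^{-\infty})$.

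Near $|\xi|=k_+$, split the holomorphic function $\beta_+g(\lambda;t_0,s_0)$ of $\beta_+$ into its even and odd parts. Elsewhere on the support of $\chi_0$, $g$ is smooth in $\xi$. The factor $e^{i\beta_-S}$ has derivatives $O(\sigma^{|\alpha|})$ on this support. Therefore $\beta_+\chi_0A=F_0+\beta_+F_1$ as in Lemma \ref{L2}, with $M=\sigma$. That lemma, applied at $(X,T)$ with $N=1$, gives the formula for $K_0$.
\end{proof}

\begin{lemma}\label{L4}
We have
\[
G_D+\gamma_{k_+}\frac{e^{ik_+r}}{r^\nu}e^{ik_+\hat x\cdot\ell}\,\Pi(\theta)=\frac{e^{ik_+r}}{r^\nu}G^\infty(\hat x,y)+\one_{k_+\ge k_-}G_{thr}+O\Big(\frac{\la y\ra^2}{r^{\nu+1}}\Big).
\]
\end{lemma}

\begin{proof}
Let $\Pi^h$ and $\ell^h$ be the values of $\Pi$ and $\ell$ for $t\ge h$. Take $t>\max\{h,s\}$ in \eqref{split} and multiply by $\beta_+e^{-i\beta_+t}$. This gives
\begin{equation}\label{pat}
\frac{G^\infty(\hat x,y)}{\gamma_{k_+}}=e^{ik_+\hat x\cdot\ell^h}\Pi^h(\theta)+\one_{s\ge h}\frac i{2a_+}\big(e^{-ik_+\hat x\cdot y}-e^{-ik_+\hat x\cdot(y',2h-s)}\big).
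\end{equation}
For $t\ge h$, the lemma follows from \eqref{pat} and \eqref{free}, since $\psi_0$ is constant on $[h,\infty)$ when $k_+\ge k_-$.

For $0\le t<h$ we have $G_D=0$, $\theta=O(1/r)$ and $r=|x'|+O(1/r)$. Hence, by \eqref{pat},
\[
\gamma_{k_+}e^{ik_+\hat x\cdot\ell}\Pi(\theta)-G^\infty=\gamma_{k_+}e^{-ik_+\omega\cdot y'}\big(\Pi(0)-\Pi^h(0)\big)+O(\la y\ra/r).
\]
By Lemma \ref{L1}(ii), $\Pi(0)-\Pi^h(0)$ equals $i(\psi_0(t)-\psi_0(+\infty))\psi_0(s)$ if $k_+\ge k_-$, and it vanishes otherwise.
\end{proof}

\subsection{The case $k_+\le k_-$}

\begin{theorem}\label{T1}
Let $k_+\le k_-$. For large $r$, all $t\ge0$ and all $|y|\le r^{1/2}$,
\[
|G_{Res}(x,y)|+|\nabla_yG_{Res}(x,y)|\le Cr^{-\nu-1}\la y\ra^2 .
\]
\end{theorem}

\begin{proof}
Here $\chi_0=1$ on $[0,k_+]$, and $\Pi(\Theta)=\Pi(\theta)+O(\sigma\la y\ra/r)$. By \eqref{shift} and Lemmas \ref{L3} and \ref{L4}, the bound for $G_{Res}$ follows once we show that $K_-=G_{thr}+O(r^{-\nu-1}\la y\ra^2)$ when $k_+<k_-$.

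In this case $\psi_0(+\infty)=0$, and $\Ima\beta_+\ge c>0$ on the support of $\chi_-$. By Lemma \ref{L1}(ii),
\[
\chi_-e^{i\beta_+T}\beta_-g(\lambda;t_0,s_0)=F_0+\beta_-F_1,
\]
where $F_0,F_1$ and all their derivatives are $O(e^{-cT/2})$. If $|x'|<t$, then $K_-$ is exponentially small. Otherwise apply Lemma \ref{L2} with $\kappa=k_-$ and $M=1$ at the point $(X,S)$. This point has length $|x'|-\omega\cdot y'+O(\la y\ra^2/r)$ and elevation $O(\sigma/r)$. Hence $f_0=i\psi_0(t)\psi_0(s)+O(\sigma/r)$, and the claim follows.

For the gradient, note that $v:=G_{Res}(x,\cdot)$ solves the homogeneous equation in $|y|<2r^{1/2}$, where we have just bounded it. Every solution satisfies
\begin{equation}\label{grad}
\|\nabla v\|_{L^\infty(B_1)}\lesssim\|v\|_{L^\infty(B_2)}
\end{equation}
on concentric balls of radii $1$ and $2$. Indeed, the $y'$-derivatives of $v$ are again solutions. They are therefore controlled by Caccioppoli's inequality and local boundedness \cite[Theorem 8.17]{GT}. The equation then bounds $\partial_s(a\partial_sv)$, and hence $a\partial_sv$. Applying \eqref{grad} completes the proof.
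\end{proof}

\subsection{The case $k_+>k_-$}

Let $\beta_c:=(k_+^2-k_-^2)^{1/2}$, and define the normalized Fresnel integral
\[
\F_L[f]:=e^{i\pi/4}\Big(\frac L{2\pi}\Big)^{1/2}\int_\R e^{-iLv^2/2}f(v)\,dv,\qquad \F_L[1]=1 .
\]
It is understood as an oscillatory integral if $f$ does not have compact support. We write $(z+i0)^{1/2}=i|z|^{1/2}$ for $z<0$, and put
\[
U(z):=\F_1\big[(v+z+i0)^{1/2}\big],\qquad V(z):=U(z)-(z+i0)^{1/2}.
\]
The parabolic cylinder function $D_b$ satisfies $\int_{\R+i0}u^be^{-\zeta u-u^2/2}du=\sqrt{2\pi}\,e^{i\pi b/2+\zeta^2/4}D_b(i\zeta)$ \cite[(9.4.28)]{BH}. Substituting $u=e^{i\pi/4}(v+z)$ and rotating the contour, we get
\[
U(z)=e^{i\pi/8-iz^2/4}D_{1/2}(e^{-i\pi/4}z),\qquad U'(z)=\tfrac12e^{-i\pi/8-iz^2/4}D_{-1/2}(e^{-i\pi/4}z).
\]
The value of $D_{1/2}(0)$ and the large-argument expansions of $D_{\pm1/2}$ \cite[\S\S12.2, 12.9]{DLMF} give, for real $z$,
\begin{equation}\label{UV}
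|V(z)|\lesssim\la z\ra^{-3/2},\qquad |U'(z)|\lesssim\la z\ra^{-1/2},\qquad V(0)=\frac{e^{i\pi/8}\,\Gamma(3/4)}{2^{1/4}\sqrt\pi}\ne0 .
\end{equation}
The transition variable is
\[
z:=2(k_+r)^{1/2}\sin\frac{\theta-\theta_c}2,
\]
and $Z$ denotes the same expression in $R$ and $\Theta$. By \eqref{shift}, $\la z\ra\asymp\la Z\ra\asymp r^{1/2}\delta_r$. In particular,
\begin{equation}\label{Vb}
r^{-1/4}|V(z)|+R^{-1/4}|V(Z)|\lesssim r^{-1}\delta_r^{-3/2}.
\end{equation}

The next lemma is proved in Appendix \ref{aB}. It needs only two derivatives of the amplitude, which is what gives the sharp dependence on $\sigma$.

\begin{lemma}\label{L5}
Let $L\ge1$. If $f\in C_c^2(\R)$, then $|\F_L[f]-f(0)|\le CL^{-1}\sup|f''|$. If $f$ is continuous, is $C^2$ away from a point $v_c$, and satisfies $|f^{(j)}(v)|\le M|v-v_c|^{1-j}$ for $j=0,1,2$, then
\[
|\F_L[f]-f(0)|\le \frac{CM}{L(|v_c|+L^{-1/2})}.
\]
\end{lemma}

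We now reduce $K_-$ to a Fresnel integral. On the support of $\chi_-$ write $|\xi|=\mu=k_+\cos\zeta$, so that $\beta_+=k_+\sin\zeta$. Fix $\theta_1<\theta_2<\pi/2$ such that $\zeta<\theta_1$ on this support. Put
\[
L:=k_+R,\qquad v:=2\sin\frac{\zeta-\Theta}2,\qquad v_c:=2\sin\frac{\theta_c-\Theta}2=-\frac Z{\sqrt L},\qquad w:=(v-v_c+i0)^{1/2}.
\]
Since $\beta_-^2=k_-^2-k_+^2\cos^2\zeta$ has a simple zero at $\zeta=\theta_c$, we have $\beta_-=E(v)w$. Here $E$ is positive and smooth in $(v,\Theta)$, and
\[
E(v_c)^2=\frac{2k_-\beta_c}{\cos((\theta_c-\Theta)/2)} .
\]
Write $\beta_+A=\A(\beta_-)$. By Lemma \ref{L1}, $\A$ is holomorphic near $0$, and $|\A^{(j)}|\lesssim\sigma^j$ where $\Ima\beta_-\ge0$. Moreover,
\begin{equation}\label{A1}
\A'(0)=ia_-\beta_c\,\psi_c(t_0)\,\psi_c(\min\{s,h\}).
\end{equation}
Finally, the large-argument expansion of the Hankel functions \cite[\S10.17]{DLMF} gives, for $\rho:=|X|>0$,
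\begin{equation}\label{hank}
\int_{\mathbb S^{d-2}}e^{i\mu\varpi\cdot X}d\varpi=\Big(\frac{2\pi}{\mu\rho}\Big)^{(d-2)/2}\sum_\pm e^{\pm i(\mu\rho-\pi(d-2)/4)}q_\pm(\mu\rho).
\end{equation}
The functions $q_\pm$ are holomorphic in the right half-plane. They have termwise differentiable expansions in inverse powers with leading term $1$, and $q_\pm=1$ if $d=2$.

\begin{lemma}\label{L6}
If $\Theta\ge\theta_1$, then $K_-=O(r^{-\infty})$. If $\Theta\le\theta_2$, then
\[
K_-=\gamma_{k_+}\frac{e^{ik_+R}}{R^\nu}\F_L\big[m\,\A(Ew)\big]+O(r^{-\infty}),\qquad
m(v):=\Big(\frac{\cos\zeta}{\cos\Theta}\Big)^{\frac{d-2}2}\frac{\chi_-(\mu)\,q_+(\mu\rho)}{\cos((\zeta-\Theta)/2)} .
\]
\end{lemma}

\begin{proof}
The singularity at $\mu=k_-$ is one-sided. To use this, consider $\int e^{i\Psi}\chi_-bA\,d\mu$, where $b$ and $\Psi/r$ are holomorphic and bounded near the support of $\chi_-$. Suppose that $\Psi$ is real and $\Psi'\le-cr$ on that support. We claim that the integral is $O(r^{-\infty})$.

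The function $A$ is holomorphic below the real axis near $k_-$ and continuous up to the axis. So we may use the path $\mu-i\varepsilon\eta(\mu)$, where $\eta\ge0$ is smooth and supported where $\chi_-=1$, $\eta(k_-)>0$, and $\varepsilon$ is small and fixed. On this path $\Ima\Psi\ge0$, $|\Psi'|\gtrsim r$ and $\Ima\beta_-\ge0$. The $j$th derivative of the amplitude along the path is $O(\sigma^j)$. Each integration by parts gains a factor $\sigma/r\lesssim r^{-1/2}$, which proves the claim.

Now use polar coordinates $\xi=\mu\varpi$. The phase $\mu\varpi\cdot X+\beta_+T$ has $\mu$-derivative at most $-R\sin(\Theta-\zeta)/\sin\zeta$. For $\Theta\ge\theta_1$, the claim therefore applies for every $\varpi$.

For $\Theta\le\theta_2$ we have $\rho\asymp r$, and we insert \eqref{hank}. The claim disposes of the term with the minus sign. In the other term, $\mu\rho+\beta_+T=L\cos(\zeta-\Theta)=L-Lv^2/2$ and $|d\mu|=\beta_+\,dv/\cos((\zeta-\Theta)/2)$. Collecting the constants gives the formula.
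\end{proof}

\begin{lemma}\label{L7}
Let $b:=(2k_-\beta_c)^{1/2}k_+^{-1/4}\A'(0)$. For all $\Theta\in[0,\pi/2]$,
\[
K_-=\gamma_{k_+}\frac{e^{ik_+R}}{R^\nu}\Big(\chi_-(k_+\cos\Theta)\Pi(\Theta)+\frac{b\,V(Z)}{R^{1/4}}+O\Big(\frac{\sigma^2}{r\delta_r}\Big)\Big).
\]
\end{lemma}

\begin{proof}
For $\Theta\ge\theta_1$, this follows from Lemma \ref{L6}, \eqref{Vb} and $|b|\lesssim\sigma$. Let $\Theta\le\theta_1$, and put $\A_2(\beta):=\A(\beta)-\A(0)-\A'(0)\beta$. Then $|\A_2^{(j)}(\beta)|\lesssim\sigma^2|\beta|^{2-j}$ for $j\le2$ and $\Ima\beta\ge0$. Write
\[
m\,\A(Ew)=\A(0)m+\A'(0)(mE)(v_c)\,w+f,\qquad f:=m\,\A_2(Ew)+\A'(0)\big(mE-(mE)(v_c)\big)w .
\]
The derivatives of $m$ are uniformly bounded. Hence the chain rule gives $|f^{(j)}(v)|\lesssim\sigma^2|v-v_c|^{1-j}$ on $\R\setminus\{v_c\}$ for $j\le2$. Apply Lemma \ref{L5} to $m$ and to $f$, and use $\F_L[w]-w(0)=L^{-1/4}V(Z)$. We obtain
\[
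\F_L[m\,\A(Ew)]=m(0)\Pi(\Theta)+\A'(0)(mE)(v_c)L^{-1/4}V(Z)+O\big(\sigma^2/(r\delta_r)\big).
\]
Finally, $m(0)=\chi_-(k_+\cos\Theta)+O(1/r)$ and $(mE)(v_c)=(2k_-\beta_c)^{1/2}+O(\delta_r)$. By \eqref{Vb}, these two errors are admissible.
\end{proof}

\begin{theorem}\label{T2}
Let $k_+>k_-$, and define
\[
B(\omega,y):=B_0\,e^{-ik_-\omega\cdot y'}\psi_c(s),\qquad B_0:=ia_-\gamma_{k_+}(2k_-)^{1/2}\beta_c^{3/2}k_+^{-1/4}e^{-i\beta_ch}\psi_c(h).
\]
Then $|B(\omega,y)|\asymp\sigma$. For large $r$, all $t\ge0$ and all $|y|\le r^{1/2}$,
\[
G_{Res}(x,y)=\frac{e^{ik_+r}}{r^{\nu+1/4}}B(\omega,y)V(z)+G_1(x,y),\qquad
|G_1|+|\nabla_yG_1|\le\frac C{r^{\nu+1}}\Big(\la y\ra^2+\frac{\sigma^2}{\delta_r}\Big).
\]
In particular, \eqref{main} holds.
\end{theorem}

\begin{proof}
The size of $B$ is given by Lemma \ref{L1}(iii). Put $\mathcal E:=(\la y\ra^2+\sigma^2/\delta_r)/r$, and note that $\sigma\la y\ra/(r\delta_r^{1/2})\le\mathcal E$. With $y$ and $t_0$ held fixed, let $Q(x):=\Pi(\theta)+br^{-1/4}V(z)$. Lemmas \ref{L3} and \ref{L7} give
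\[
K_0+K_-=\gamma_{k_+}e^{ik_+R}R^{-\nu}\big(Q(x+\ell)+O(\mathcal E)\big).
\]

We first show that $Q(x+\ell)=Q(x)+O(\mathcal E)$. On the segment from $x$ to $x+\ell$, $\delta_r$ changes by at most a constant factor. Write $Q=Q_1(\theta)+br^{-1/4}U(z)$, where
\[
Q_1(\theta):=\Pi(\theta)-bk_+^{1/4}\big(2\sin\tfrac{\theta-\theta_c}2+i0\big)^{1/2}.
\]
Near $\theta_c$, the choice of $b$ makes $Q_1$ equal to $\A(0)+\A_2(\beta_-)$ plus a function whose derivative is $O(\sigma)$. Also $|\A_2'(\beta_-)|\lesssim\min\{\sigma^2|\beta_-|,\sigma\}$, and $|d\beta_-/d\theta|\asymp|\beta_-|^{-1}\asymp|\theta-\theta_c|^{-1/2}$. Hence, on all of $[0,\pi/2]$,
\[
|Q_1'(\theta)|\lesssim\min\{\sigma^2,\ \sigma|\theta-\theta_c|^{-1/2}\}.
\]
Recall that $|\Theta-\theta|\lesssim\la y\ra/r\lesssim r^{-1/2}$. If $|\theta-\theta_c|$ exceeds a large multiple of $r^{-1/2}$, then $Q_1$ changes by $O(\sigma\la y\ra/(r\delta_r^{1/2}))$. Otherwise $\delta_r\asymp r^{-1/2}$, and $Q_1$ changes by $O(\sigma^2r^{-1/2})$. Both are $O(\mathcal E)$. Next, $|\nabla_xz|\lesssim r^{-1/2}$, so \eqref{UV} gives $|\nabla_x(r^{-1/4}U(z))|\lesssim r^{-1}\delta_r^{-1/2}$. Thus the second part of $Q$ also changes by $O(\mathcal E)$.

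By \eqref{Vb} and $\la y\ra\lesssim r\delta_r$, we have $|Q|\la y\ra^2/r\lesssim\mathcal E$. Therefore \eqref{shift} and Lemmas \ref{L3} and \ref{L4} yield
\[
G_{Res}=e^{ik_+r}r^{-\nu}\big(\gamma_{k_+}b\,e^{ik_+\hat x\cdot\ell}r^{-1/4}V(z)+O(\mathcal E)\big).
\]
If $t<h$, then $\delta_r\asymp1$. In this case both $br^{-1/4}V(z)$ and $Br^{-1/4}V(z)$ are $O(\sigma/r)$, and there is nothing more to prove.

If $t\ge h$, then $\ell=(-y',(s-h)_+-h)$ and $k_+\hat x=(k_-\omega,\beta_c)+O(\delta_r)$. We also have $\psi_c(\min\{s,h\})e^{i\beta_c(s-h)_+}=\psi_c(s)$. So \eqref{A1} gives
\[
\gamma_{k_+}b\,e^{ik_+\hat x\cdot\ell}=B(\omega,y)+O(\sigma\la y\ra\delta_r).
\]
By \eqref{Vb}, the resulting error is $O(\mathcal E)$. This proves the bound for $G_1$ in $|y|\le 2r^{1/2}$.

Both $B(\omega,\cdot)$ and $G_1(x,\cdot)$ solve the homogeneous equation, so \eqref{grad} bounds their gradients. Then \eqref{main} follows from \eqref{Vb}.
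\end{proof}

\begin{corollary}\label{C1}
Let $k_+>k_-$, and put $e(r,y):=r^\nu\sup\{|G_{Res}(x,y)|:|x|=r,\ t\ge0\}$.
\begin{enumerate}
\item[(i)] For every $y\in\R^d$, $\ \lim_{r\to\infty}r^{1/4}e(r,y)=|B_0\psi_c(s)|\max_\R|V|>0$.
\item[(ii)] There is $c>0$ such that $\sup_{|y|\le R_0}e(r,y)\asymp R_0r^{-1/4}$ for $1\le R_0\le cr^{1/4}$, with constants independent of $R_0$.
\end{enumerate}
Hence, for $1\le R_0(r)\le r^{1/2}$, we have $\sup_{|y|\le R_0}e(r,y)\to0$ if and only if $R_0=o(r^{1/4})$.
\end{corollary}

\begin{proof}
For fixed $y$ we have $G_1=O(r^{-\nu-1/2})$, and the range of $z$ exhausts $\R$ as $r\to\infty$. This gives (i). The upper bound in (ii) follows from \eqref{main}. For the lower bound take $\theta=\theta_c$ and $y=(0,-R_0)$. Theorem \ref{T2} and \eqref{UV} then give $e(r,y)\ge c_1R_0r^{-1/4}-CR_0^2r^{-1/2}$ with $c_1>0$. The last assertion follows because the supremum increases with $R_0$.
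\end{proof}

\begin{remark}
Let $d=2$, $h=0$ and $a=1$. Then $W=-i(\beta_++\beta_-)$, so there are no guided modes and no resonance. For $s\ge0$ we find
\[
|BV(0)|=\frac{\Gamma(3/4)}{2^{1/4}\pi k_+^{3/4}(\tan\theta_c)^{1/2}} .
\]
This agrees with the value computed at the single angle $\theta=\theta_c$ in \cite[Section 2.2]{LYZZ}.
\end{remark}

\subsection{Complete expansions}

\begin{theorem}\label{T3}
Let $R_0>0$ and $N\ge1$. Uniformly for $|y|\le R_0$ and $t\ge h$,
\begin{align*}
G=G_{gui}&+\frac{e^{ik_+r}}{r^\nu}\sum_{j<N}\frac1{r^j}\Big(A_j(\hat x,y)+B_j(\hat x,y)\frac{U(z)}{r^{1/4}}+C_j(\hat x,y)\frac{U'(z)}{r^{3/4}}\Big)\\
&+\one_{|x'|\ge t}\,\frac{e^{ik_-|x'|}}{|x'|^\nu}\,e^{-t|k_-^2-k_+^2|^{1/2}}\sum_{j<N}\frac{H_j(\omega,t,y)}{|x'|^j}+O(r^{-\nu-N}).
\end{align*}
The terms with $B_j,C_j$ occur only if $k_+>k_-$, and those with $H_j$ only if $k_+<k_-$. The functions $A_j,B_j,C_j$ are smooth in $\hat x$ on the closed hemisphere. Each $H_j$ is a polynomial in $t$ with coefficients smooth in $\omega$. Uniformly for $0\le t\le h$,
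\[
G=G_{gui}+\sum_\pm\frac{e^{ik_\pm|x'|}}{|x'|^\nu}\sum_{j<N}\frac{H_j^\pm(\omega,t,y)}{|x'|^j}+O(r^{-\nu-N}),
\]
with $H_j^\pm$ bounded and smooth in $\omega$. All coefficients are independent of $N$ and bounded in $y$.
\end{theorem}

\begin{proof}
We use the first formula of Lemma \ref{L3}. The term $G_D$ has the classical expansion of a Hankel function.

Let $t\ge h$. Then $\ell$ is bounded and independent of $x$, and we include $e^{i(\xi,\beta_+)\cdot\ell}$ in the amplitude. This factor is entire in $\beta_+$, so Lemma \ref{L2} applies to $K_0$ at the point $x$ with $M=1$.

If $k_+<k_-$, apply Lemma \ref{L2} to $K_-$ with $\kappa=k_-$ at the point $(x',0)$. The factors $e^{i\beta_+t}$ and $e^{i\beta_-S}$ are included in the amplitude, whose derivatives are then $O(e^{-ct})$. This gives the terms with $H_j$ when $|x'|\ge t$. For $|x'|<t$, $K_-$ is exponentially small.

For $0\le t\le h$, the numbers $T$ and $S$ are bounded. We apply Lemma \ref{L2} at $(x',0)$ to $K_0$ with $\kappa=k_+$ and to $K_-$ with $\kappa=k_-$. This proves the second expansion.

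It remains to treat $K_-$ for $k_+>k_-$ and $t\ge h$. By Lemma \ref{L6}, we may multiply $K_-$ by a smooth cutoff in $\theta$ that equals $1$ on a neighborhood of $[0,\theta_1]$ and is supported in $[0,\theta_2)$. In the proof of that lemma, keep $\mu|x'|+\beta_+t$ as the phase, and move $\mu(\rho-|x'|)+\beta_+(T-t)$ into the amplitude. Thus $L,v,v_c,w$ are now formed from $r$ and $\theta$. The difference $\rho-|x'|$ is bounded and has a complete expansion in $1/r$ with coefficients smooth in $\hat x$. Splitting $\A$ into even and odd parts, we get
\[
K_-=e^{ik_+r}r^{-\nu}\F_L[f_0+wf_1]+O(r^{-\infty}).
\]
Here $f_0$ and $f_1$ have compact support in $v$, and have complete expansions in $1/r$ with coefficients smooth in $(v,\hat x)$. Stationary phase expands $\F_L[f_0]$ in powers of $1/r$.

For the other term we follow \cite{Bl}. Let $f$ be smooth in $(v,\hat x)$ and a symbol of order $0$ in $v$. Newton's interpolation formula gives $f=c_0+c_1v+v(v-v_c)\tilde f$. The coefficients $c_0,c_1$ are smooth in $\hat x$, and $\tilde f$ is a smooth symbol of order $-1$. Integration by parts gives
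\begin{equation}\label{ibp}
\F_L[vF]=(iL)^{-1}\F_L[F'],
\end{equation}
and therefore
\[
\F_L[wf]=c_0L^{-1/4}U(z)-ic_1L^{-3/4}U'(z)+(iL)^{-1}\F_L\big[w\big(\tfrac32\tilde f+(v-v_c)\tilde f'\big)\big].
\]
The last amplitude has the same form as $wf$, so the step can be repeated. We always have $\F_L[wf]=O(L^{1/2})$, by the trivial bound on a compact set and integration by parts outside it. Also, $L^{-1/4}U(z)$ and $L^{-3/4}U'(z)$ are bounded by \eqref{UV}. After $N+1$ steps we obtain the stated expansion.
\end{proof}

\subsection{Deep sources near the critical angle}

Let $k_+>k_-$. Away from $\theta_c$, \eqref{main} already gives the free-space error. Near $\theta_c$, Corollary \ref{C1} shows that the far-field pattern fails at depths of order $r^{1/4}$. We now give a replacement that remains valid up to $|y|=r^{1/2}$. For $j=-1,0,1$ and $\tau\ge0$, define
\[
P_j(z,\tau):=\F_1\big[(v+z+i0)^{j/2}\,e^{i\tau(v+z+i0)^{1/2}}\big].
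\]
Taking $(v+z+i0)^{1/2}$ as the variable of integration produces a quartic phase, so these are integrals of Pearcey type. Near $\lambda=k_-^2$, write $\beta_+g(\lambda;h,s_0)=g_e(\lambda)+\beta_-g_o(\lambda)$ with $g_e$ and $g_o$ holomorphic.

\begin{theorem}\label{T4}
There is $\varepsilon_0>0$ such that, for large $r$, $|\theta-\theta_c|\le\varepsilon_0$ and $|y|\le r^{1/2}$,
\[
G=G_D+\gamma_{k_+}\frac{e^{ik_+R}}{R^\nu}\Big(g_eP_0+\vartheta g_oP_1+\frac{p_0+Sp_1}{R^{3/4}}P_{-1}+O\Big(\frac{\sigma^2}r\Big)\Big).
\]
Here $g_e,g_o,\beta_-$ are evaluated at $\lambda=k_+^2\cos^2\Theta$, and $P_j=P_j(Z,\vartheta S)$. The number $\vartheta:=\beta_-/(Z+i0)^{1/2}\asymp r^{-1/4}$ is positive, and is defined by continuity at $Z=0$. The bounded coefficients $p_0,p_1$ depend only on $\Theta$ and $s_0$.
\end{theorem}

\begin{proof}
Write $\chi$ for $\chi_-$ as a function of $v$. Choose $\varepsilon_0$ so small that $\chi=1$ on a fixed neighborhood of $v=0$ containing a fixed neighborhood of $v_c$. Then $G_{gui}$ is exponentially small, and $K_0=O(r^{-\nu-1}\sigma^2)$ by Lemma \ref{L3}. So it suffices to analyze the Fresnel integral in Lemma \ref{L6}.

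Write $E(v)=E(0)+v\tilde E(v)$. For $0\le u\le1$, put $E_u:=E(0)+uv\tilde E$ and $e_u:=e^{iSE_uw}$. Call a function $f$ admissible if $f=f_0+wf_1$, where $f_0,f_1$ have uniformly bounded derivatives and are supported in a fixed interval on which $E$ is defined. For admissible $f$ we claim that
\begin{equation}\label{vdc}
\F_L[fe_u]=O(1),\qquad \F_L[w^{-1}fe_u]=f(v_c)\,I+O(\sigma),\qquad I:=\F_L[w^{-1}\chi e_0].
\end{equation}
We use van der Corput's lemma \cite[Chapter VIII]{St}: if $\Psi$ is real and $|\Psi''|\ge L/2$ on an interval, then $|\int e^{i\Psi}f|\lesssim L^{-1/2}(\sup|f|+\int|f'|)$ over that interval.

For $v>v_c$, $(E_uw)''$ is bounded above, and $S\lesssim L^{1/2}$. So the real phase $-Lv^2/2+SE_uw$ has second derivative at most $-L/2$. For $v<v_c$, $e_u=e^{-S((1-u)E(0)|w|+u|\beta_-|)}$ is monotone and at most $1$, so it can be put into the amplitude. This proves the first estimate in \eqref{vdc}. The second follows from the first, because $w^{-1}(f-f(v_c)\chi)$ is admissible and $w^{-1}\chi(e_u-e_0)=iS\int_0^u\chi v\tilde Ee_{u'}\,du'$.

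For admissible $f$, the function $wf'$ is admissible with value $f_1(v_c)/2$ at $v_c$. Also $w(E_uw)'=E_u/2+(v-v_c)E_u'$ is smooth. By \eqref{ibp} and \eqref{vdc},
\begin{equation}\label{key}
\F_L[vfe_u]=\frac1{iL}\F_L\big[w^{-1}\big(wf'+iSf\,w(E_uw)'\big)e_u\big]
=\frac{f_1(v_c)+iSf(v_c)E_u(v_c)}{2iL}\,I+O\Big(\frac{\sigma^2}L\Big).
\end{equation}
If $f/w$ is admissible, then $f(v_c)=0$ and the first estimate in \eqref{vdc} applies to the term containing $S$. The error in \eqref{key} is then $O(\sigma/L)$.

By \eqref{vdc}, replacing $q_+$ by $1$ in $m$ changes the Fresnel integral by $O(1/L)$. After this replacement the integral is $\F_L[Fe_1]$, where $F:=m(g_e+Ewg_o)=F_0+wF_1$ is admissible and depends only on $\Theta$ and $s_0$. We have $F_0(0)=g_e$ and $F_1(0)=E(0)g_o$, with $g_e,g_o$ evaluated as in the statement. Write $F=\chi(F_0(0)+wF_1(0))+v\tilde F$ with $\tilde F$ admissible. Then
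\[
\F_L[Fe_1]=\F_L\big[\chi\big(F_0(0)+wF_1(0)\big)e_0\big]+\F_L[v\tilde Fe_0]+iS\int_0^1\F_L[v\,w\tilde EF\,e_u]\,du .
\]
Apply \eqref{key} to the second term and its sharper form to the third. Their sum is $L^{-1}(c_0+Sc_1)I+O(\sigma^2/L)$, where $c_0,c_1$ are bounded and depend only on $\Theta$ and $s_0$.

It remains to remove the cutoff from $\F_L[\chi w^je_0]$. On the support of $1-\chi$, both $|v|$ and $|w|$ are bounded below, and each integration by parts gains a factor $\sigma/(L|v|)$. So removing $\chi$ costs $O(r^{-\infty})$. Finally, $\vartheta=E(0)L^{-1/4}$, and scaling gives $\F_L[w^je_0]=L^{-j/4}P_j(Z,\vartheta S)$.
\end{proof}

\section{Uniform far-field asymptotic analysis of $G(x,y)$ with $t\le0$}\label{s3}

The function $G((x',-t),(y',-s))$ is the Green function of the reflected medium $a(-t)$, $k(-t)$, which satisfies the same assumptions. Section \ref{s2} therefore gives the following result.

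\begin{theorem}\label{T5}
Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} and Corollary \ref{C1} hold for $t\le0$ after the signs $+$ and $-$ are interchanged and $t,s,\theta$ are replaced by $-t,-s,-\theta$. In particular, the far-field pattern for $\theta\le0$ is
\[
G^\infty(\hat x,y)=\gamma_{k_-}e^{-ik_-\cos\theta\,\omega\cdot y'}e^{-i\beta_-h}\,\frac{\beta_-\phi_+(s)}{W}\bigg|_{\lambda=k_-^2\cos^2\theta},
\]
and a critical angle occurs in the lower half-space exactly when $k_->k_+$.
\end{theorem}

\begin{remark}
Let $k_+>k_-$. In the last formula $\beta_-=k_-|\sin\theta|$, and $\phi_+/W\to\psi_c$ as $\theta\uparrow0$. Hence, locally uniformly in $y$,
\begin{equation}\label{slope}
B(\omega,y)=\frac{B_0}{k_-\gamma_{k_-}}\lim_{\theta\uparrow0}\frac{G^\infty(\hat x,y)}{|\theta|}.
\end{equation}
Thus the critical-angle term above the slab is determined by the slope, at the horizon, of the far-field pattern below the slab.
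\end{remark}

\section{Uniform far-field asymptotics of the scattered field in a stratified medium}\label{s4}

Let $u$ be a locally $H^1$ solution of $\nabla\cdot(a\nabla u)+ak^2u=0$ outside a compact set. This set may contain obstacles, inhomogeneities and local deformations of the interfaces. Choose $\eta(x)=\eta_1(x')\eta_2(t)\in C_c^\infty(\R^d)$ equal to $1$ near the set, with $\eta_2=1$ near $[-h,h]$. Then
\[
f:=-(\nabla\cdot a\nabla+ak^2)\big((1-\eta)u\big)=a(2\nabla\eta\cdot\nabla u+u\Delta\eta)
\]
belongs to $L^2$ and has compact support. We call $u$ outgoing if $(1-\eta)u=\int G(\cdot,y)f(y)\,dy$. Scattered fields obtained by limiting absorption have this property. For two layers in the plane, it follows from the Sommerfeld condition by Green's formula, as in \cite[Section 4]{LYZZ}.

Let $u_{gui}$, $u_{thr}$, $u^\infty$ and $u_{Res}$ be the integrals of $G_{gui}$, $G_{thr}$, $G^\infty$ and $G_{Res}$ against $f(y)\,dy$.

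\begin{theorem}\label{T6}
Let $u$ be outgoing. For $t\ge0$ and large $r$,
\[
u=u_{gui}+u_{thr}+e^{ik_+r}r^{-\nu}u^\infty(\hat x)+u_{Res}.
\]
If $k_+\le k_-$, then $u_{Res}=O(r^{-\nu-1})$. If $k_+>k_-$, then
\[
u_{Res}=\frac{B_0\,u_1(\omega)}{k_-\gamma_{k_-}}\,\frac{e^{ik_+r}}{r^{\nu+1/4}}V(z)+O\Big(\frac1{r^{\nu+1}\delta_r}\Big),\qquad u_1(\omega):=\lim_{\theta\uparrow0}\frac{u^\infty(\hat x)}{|\theta|}.
\]
In this case $\sup_{\hat x}|u_{Res}|$ has exact order $r^{-\nu-1/4}$ unless $u_1\equiv0$, and it is $O(r^{-\nu-1/2})$ if $u_1\equiv0$. Moreover, $u$ has complete expansions of the form given in Theorem \ref{T3}. The same statements hold for $t\le0$ with the changes of Theorem \ref{T5}. All error terms depend on $u$ only through a factor $\|f\|_{L^1}$.
\end{theorem}

\begin{proof}
Integrate the formulas of Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T5} against $f$, and use \eqref{slope}. The statements on the order of $u_{Res}$ follow from \eqref{UV} and $\delta_r\ge r^{-1/2}$.
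\end{proof}

In particular, the expansions are uniform over any family of incident waves whose scattered fields are bounded in $H^1$ on the support of $\nabla\eta$.

\section{Conclusion}\label{s5}

We have obtained uniform far-field expansions for an arbitrary stratified slab between two homogeneous half-spaces, in every dimension and without spectral assumptions. The loss of accuracy at the critical angle is universal: it occurs whenever $k_+\ne k_-$, it has the same profile $V$ for all media, and it grows linearly with the depth of the source in the half-space with the smaller wave number. Our constants depend on the medium, and we make no claim of uniformity as $k_+-k_-\to0$ or as a guided mode approaches cutoff. Profiles that reach $k_\pm$ only at infinity, and two-point asymptotics with $|y|\gg|x|^{1/2}$, are not treated here.

\appendix
\section{Proof of Lemma \ref{L2}}\label{aA}

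By continuity we may assume $t>0$. With $p=(\xi,\tau)$, the residue theorem gives
\[
\beta^{l-1}e^{i\beta t}=\frac1{\pi i}\int_\R\frac{\tau^le^{i\tau t}}{|p|^2-\kappa^2-i0}\,d\tau,\qquad l=0,1.
\]
Let $\eta\in C_c^\infty(\R)$ equal $1$ for $|\tau|\le2\kappa$. The part of this integral containing $1-\eta$ is smooth in $\xi$, with all $\xi$-derivatives $O(\la t\ra^{-N})$ for every $N$. For $l=1$, this is seen by first subtracting $(1-\eta)/\tau$, whose Fourier transform is bounded and rapidly decreasing. Integration by parts in $\xi$ then shows that this part contributes $O(r^{-\infty})$, since $M\lesssim r^{1/2}$.

For the same reason, the part of $(F_0(\xi)+\tau F_1(\xi))\eta(\tau)$ supported away from $|p|=\kappa$ contributes $O(r^{-\infty})$. We are left with an amplitude $F(p)$ that is supported in $\kappa/2\le|p|\le2\kappa$, equals $F_0+\tau F_1$ near $|p|=\kappa$, and has derivatives $O(M^{|\alpha|})$. Its contribution is
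\[
(2\pi)^{1-d}\,\frac r\pi\int_0^\infty\!\!\int_{\R^d}e^{ir\Psi}F(p)\,dp\,du,\qquad \Psi:=p\cdot\hat x-u(|p|^2-\kappa^2).
\]
For $u\notin[1/(8\kappa),2/\kappa]$ we have $|\nabla_p\Psi|\gtrsim1+u$. So we may insert a smooth compactly supported cutoff in $u>0$, at the cost of $O(r^{-\infty})$.

The only critical point is $p=\kappa\hat x$, $u=1/(2\kappa)$, and there $\Psi=\kappa$. The Hessian has signature $1-d$, and its determinant has modulus $4\kappa^{3-d}$. These values give the leading factor $\gamma_\kappa e^{i\kappa r}r^{-\nu}F(\kappa\hat x)$.

It remains to track $M$ in the stationary phase expansion. Away from the critical point we integrate by parts. Near it, the Morse lemma with parameter $\hat x$ and a dilation reduce the integral to
\[
e^{i\kappa r}r^{-(d+1)/2}\int e^{iQ(q)}b(r^{-1/2}q)\,dq,
\]
where $Q$ is a nondegenerate quadratic form and $|\partial^\alpha b|\lesssim M^{|\alpha|}$. Subtract from $b(r^{-1/2}q)$ its Taylor polynomial of degree $2N-1$. Since $M\lesssim r^{1/2}$, the remainder and all its derivatives are $O((M^2/r)^N\la q\ra^{2N})$. The operator $(1+|\nabla Q|^2)^{-1}(1-i\nabla Q\cdot\nabla)$ preserves $e^{iQ}$. Repeated integration by parts with it bounds the integral of the remainder by $O((M^2/r)^N)$. Odd monomials integrate to zero, and those of degree $2j$ give the terms $r^{-j}f_j$. \qed

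\section{Proof of Lemma \ref{L5}}\label{aB}

Let
\[
\mathcal K(v):=\frac{e^{i\pi/4}}{\sqrt{2\pi}}\int_{|v|}^\infty\int_{u}^\infty e^{-i\tau^2/2}\,d\tau\,du .
\]
Integration by parts gives $|\mathcal K(v)|\lesssim\la v\ra^{-2}$. As $\mathcal K'(0\pm)=\mp1/2$, the distribution $\mathcal K''$ is the kernel of $\F_1$ minus the Dirac mass at $0$. Hence, for $f\in C_c^2(\R)$,
\begin{equation}\label{ker}
|\F_L[f]-f(0)|\lesssim L^{-1/2}\int\la L^{1/2}v\ra^{-2}|f''(v)|\,dv .
\end{equation}
This proves the first statement.

For the second statement, let $\eta$ be smooth, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Multiplying $f$ by $\eta((v-v_c)/n)$ preserves the hypothesis up to a constant factor. Letting $n\to\infty$, we may therefore assume that $f$ has compact support.

Put $D:=|v_c|+L^{-1/2}$ and $\varepsilon:=1/(LD)$, so that $\varepsilon\le L^{-1/2}\le D$. Split $f=f_1+f_2$ with $f_1:=f\,\eta((v-v_c)/\varepsilon)$. Then
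\[
|\F_L[f_1]|+|f_1(0)|\lesssim M(L^{1/2}\varepsilon^2+\varepsilon)\lesssim M\varepsilon .
\]
The function $f_2$ vanishes for $|v-v_c|\le\varepsilon/2$, and $|f_2''|\lesssim M/|v-v_c|$. We apply \eqref{ker} to $f_2$. The set $|v-v_c|\ge D/2$ contributes $O(M/(LD))$. On the set $\varepsilon/2\le|v-v_c|\le D/2$ we have $\la L^{1/2}v\ra\ge L^{1/2}D/2$, so its contribution is at most a constant times
\[
\frac{M\log(D/\varepsilon)}{L^{3/2}D^2}=\frac M{LD}\cdot\frac{\log(LD^2)}{(LD^2)^{1/2}}\lesssim\frac M{LD}.
\]
This completes the proof. \qed

\begin{thebibliography}{99}\small
\bibitem{AIL} H.~Ammari, E.~Iakovleva and D.~Lesselier, A MUSIC algorithm for locating small inclusions buried in a half-space from the scattering amplitude at a fixed frequency, Multiscale Model. Simul. 3 (2005), 597--628.
\bibitem{Bl} N.~Bleistein, Uniform asymptotic expansions of integrals with stationary point near algebraic singularity, Comm. Pure Appl. Math. 19 (1966), 353--370.
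\bibitem{BH} N.~Bleistein and R.~A.~Handelsman, Asymptotic Expansions of Integrals, Dover, 1986.
\bibitem{BG} L.~M.~Brekhovskikh and O.~A.~Godin, Acoustics of Layered Media II, Springer, 1999.
\bibitem{BP} O.~P.~Bruno and C.~P\'erez-Arancibia, Windowed Green function method for the Helmholtz equation in presence of multiply layered media, arXiv:1703.01034.
\bibitem{Ch} T.~Christiansen, Scattering theory for perturbed stratified media, J. Anal. Math. 76 (1998), 1--44.
\bibitem{CJ} T.~J.~Christiansen and M.~S.~Joshi, Scattering on stratified media: the micro-local properties of the scattering matrix and recovering asymptotics of perturbations, arXiv:math/0011004.
\bibitem{Ci} G.~Ciraolo, A radiation condition for the 2-D Helmholtz equation in stratified media, arXiv:0909.1662.
\bibitem{CM} G.~Ciraolo and R.~Magnanini, A radiation condition for uniqueness in a wave propagation problem for 2-D open waveguides, arXiv:0710.1950.
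\bibitem{Ep} C.~L.~Epstein, Solving the scattering problem for open wave-guide networks, II: Outgoing estimates, arXiv:2310.05816.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 1983.
\bibitem{IKW} H.~Isozaki, M.~Kadowaki and M.~Watanabe, Uniform asymptotic profiles of stationary wave propagation in perturbed two-layered media, Math. Methods Appl. Sci. 43 (2020).
\bibitem{KS} A.~P.~Kiselev and A.~S.~Starkov, Parabolic equation and Pearcey-type integral for a transmitted wavefield, J. Math. Sci. 111 (2002), 3702--3707.
\bibitem{LYZZ} L.~Li, J.~Yang, B.~Zhang and H.~Zhang, Uniform far-field asymptotics of the two-layered Green function in 2D and application to wave scattering in a two-layered medium, arXiv:2208.00456.
\bibitem{DLMF} F.~W.~J.~Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.
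\bibitem{PA} C.~P\'erez-Arancibia, Windowed Integral Equation Methods for Problems of Scattering by Defects and Obstacles in Layered Media, Ph.D. thesis, Caltech, 2017.
\bibitem{QE} S.~Quinn and C.~L.~Epstein, Fresnel scattering for open waveguide networks, arXiv:2610.17398.
\bibitem{St} E.~M.~Stein, Harmonic Analysis, Princeton University Press, 1993.
\end{thebibliography}

\end{document}
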